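# A short proof of the Chen–Mazorchuk criterion for embeddings of Verma supermodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Mazorchuk characterized the Verma supermodules Δ(λ) over a classical Lie superalgebra of type I for which every nonzero homomorphism Δ(μ) → Δ(λ) is injective. We give a short proof that uses only the PBW theorem and two textbook facts about ordinary Verma modules. The proof needs neither the integrality of λ nor the grading element assumed in the original theorem. We also prove directly the applications to embeddings and to socles of cokernels for the periplectic superalgebra.

## 1. The theorem and earlier work

Let 𝔤 = 𝔤₋₁ ⊕ 𝔤₀ ⊕ 𝔤₁ be a finite-dimensional complex classical Lie superalgebra of type I. This means that the decomposition is a ℤ-grading, the even part is a reductive Lie algebra 𝔤₀, and the odd part 𝔤₋₁ ⊕ 𝔤₁ is a semisimple 𝔤₀-module. Fix a Borel subalgebra 𝔟₀ = 𝔥 ⊕ 𝔫₀ of 𝔤₀.

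For a 𝔤₀-module V, let 𝔤₁ act on V by zero and define the *Kac module*

$$K(V)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_1)}V .$$

For λ ∈ 𝔥\*, let M(λ) be the Verma module of 𝔤₀ and let L₀(λ) be its simple quotient. The *Verma supermodule* is Δ(λ) = K(M(λ)). It is induced from the character λ of 𝔟₀ ⊕ 𝔤₁, and we write $v_\lambda$ for its generator. We do not distinguish a module from its parity shift, so $\operatorname{Hom}_{\mathfrak g}$ denotes all U(𝔤)-linear maps.

We use two classical facts [Hu, §§4.1, 4.2, 4.8].

* **(V1)** Every nonzero homomorphism M(μ) → M(λ) is injective.
* **(V2)** M(λ) has a simple submodule that is contained in every nonzero submodule. It is isomorphic to $M(\underline\lambda)=L_0(\underline\lambda)$, where $\underline\lambda$ is the antidominant weight in the dot-orbit of λ under its integral Weyl group.

For integral λ, the integral Weyl group is the whole Weyl group of 𝔤₀.

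**Theorem 1.** *For every λ ∈ 𝔥\*, the following are equivalent.*

1. *The Kac module $K(L_0(\underline\lambda))$ is simple.*
2. *For every μ ∈ 𝔥\*, every nonzero homomorphism Δ(μ) → Δ(λ) is injective.*
3. *For every μ ∈ 𝔥\*, the functor K induces an isomorphism*
$$\operatorname{Hom}_{\mathfrak g_0}(M(\mu),M(\lambda))\longrightarrow \operatorname{Hom}_{\mathfrak g}(\Delta(\mu),\Delta(\lambda)).$$

### What was known

Chen and Mazorchuk [CM2, Theorem 2] proved this under two additional hypotheses: λ is integral, and some central element d of 𝔤₀ acts on 𝔤₋₁ by a nonzero scalar. Theirs is the only proof I know in that generality. Besides (V1) and (V2), it uses:

* the expansion of the characters of Verma supermodules in characters of Kac modules;
* a lemma on composition factors of Kac modules [CM2, Lemma 1], applied twice, whose proof is referred to an argument of Chen and Peng [CP, Lemma 4.3];
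* the description of socles of Kac modules by Chen, Coulembier and Mazorchuk [CCM];
* linkage for 𝔤₀, followed by a comparison of the eigenspaces of d;
* Verma's bound dim Hom(M(μ), M(λ)) ≤ 1.

They also remark that, for basic superalgebras of type I, the theorem follows from Kac's typicality criterion [Ka] and Gorelik's equivalence of categories [Go].

### What is new

The proof in Section 2 replaces those five ingredients by one decomposition of Δ(λ) into two 𝔤₀-stable summands and one computation in the exterior algebra. It involves no characters or composition multiplicities and never compares μ with λ.

It also removes both additional hypotheses. Theorem 1 therefore covers non-integral weights. It also covers 𝔰𝔩(n|n), 𝔭𝔰𝔩(n|n) and [𝔭𝔢(n), 𝔭𝔢(n)] for n ≥ 2, which have no element d.

The two devices themselves are familiar. Multiplying into the top exterior power goes back to Kac [Ka]; see also [CM1, Lemmas 3.1 and 3.2]. Splitting a singular vector by degree is standard for graded Lie superalgebras; see, for example, [CCK, §2]. The contribution here is that these devices suffice.

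## 2. Proof of Theorem 1

Choose a basis $y_1,\dots,y_r$ of 𝔤₋₁. Let Λ = U(𝔤₋₁), which is the exterior algebra of 𝔤₋₁, and put $\omega=y_1\cdots y_r$. By PBW, K(V) = Λ ⊗ V, and K(φ) = 1 ⊗ φ on morphisms. As a 𝔤₀-module,

$$K(V)=V\oplus K^+(V),\qquad K^+(V)=\Lambda^{>0}\otimes V .$$

The summand V is killed by 𝔤₁. The summand K⁺(V) is stable under Λ and is killed by ω.

**Lemma 2.** *If N is a nonzero submodule of K(V), then N′ = {v ∈ V : ω ⊗ v ∈ N} is a nonzero 𝔤₀-submodule of V.*

*Proof.* The algebra 𝔤₀ acts on ℂω by a character η. For a ∈ 𝔤₀ we have ω ⊗ av = (a − η(a))(ω ⊗ v), so N′ is a submodule.

Take $0\ne u=\sum_J y_J\otimes v_J\in N$, where $y_J$ is the ordered monomial indexed by J ⊆ {1, …, r}. Choose I minimal under inclusion with $v_I\neq0$. Every other J with $v_J\ne0$ meets the complement $I^c$. Hence $y_{I^c}u=\pm\,\omega\otimes v_I$, and $v_I\in N'$. ∎

Put M = M(λ), and let $S\cong L_0(\underline\lambda)$ be the submodule in (V2). Then K(S) ⊆ K(M) = Δ(λ), and condition (1) says that K(S) is simple.

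Call a weight vector, possibly zero, *singular* if it is killed by 𝔫₀ ⊕ 𝔤₁. Evaluation at $v_\mu$ identifies the homomorphisms Δ(μ) → Δ(λ) with the singular vectors of weight μ in K(M). It identifies the homomorphisms M(μ) → M with those singular vectors of weight μ that lie in M. Thus condition (3) says exactly that **every singular vector of K(M) lies in M**.

We also note:

> (∗) If w = m + w⁺ is singular, with m ∈ M and w⁺ ∈ K⁺(M), then w⁺ is singular.

Indeed, the projection onto K⁺(M) is 𝔤₀-linear, and 𝔤₁ kills both w and m.

**(1) ⇒ (3).** If (3) fails, then (∗) gives a nonzero singular vector w ∈ K⁺(M). Passing to a parity component, we may assume that w is even or odd. Since 𝔤₁w = 0, the submodule N = U(𝔤)w = Λ·U(𝔤₀)w lies in K⁺(M). By Lemma 2 and (V2), N contains ω ⊗ S, so N ∩ K(S) ≠ 0. As K(S) is simple, we get S ⊆ K(S) ⊆ N ⊆ K⁺(M). This contradicts M ∩ K⁺(M) = 0.

**(3) ⇒ (2).** A nonzero homomorphism has the form 1 ⊗ φ with φ: M(μ) → M nonzero. It is injective by (V1).

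**(2) ⇒ (1).** Let N be a nonzero submodule of K(S). It contains a nonzero singular vector w. (Since 𝔤₁ acts nilpotently, $N^{\mathfrak g_1}$ is nonzero, and it is a weight 𝔤₀-module on which 𝔫₀ acts locally nilpotently.) Let μ be the weight of w, and write w = s + w⁺ with s ∈ S and w⁺ ∈ K⁺(S).

By (∗), there is a homomorphism Δ(μ) → Δ(λ) sending $v_\mu$ to w⁺. It sends the nonzero vector $\omega v_\mu$ to ωw⁺ = 0, so it is zero by (2). Thus w is a nonzero element of the simple module S. It therefore generates K(S), and N = K(S). ∎

## 3. The periplectic applications

The proof of Theorem 1 is complete. In [CM2] the theorem is applied to 𝔭𝔢(n) by quoting condition (1) from Chen and Coulembier [CC, Lemma 5.11]. We verify that condition directly, so that the applications are self-contained too.

Let n ≥ 2. The superalgebra 𝔭𝔢(n) consists of the matrices

$$\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C,$$

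with n × n blocks. The blocks A, B, C give 𝔤₀, 𝔤₁, 𝔤₋₁ respectively. The bracket of B ∈ 𝔤₁ and C ∈ 𝔤₋₁ is the element A = BC of 𝔤₀. We take 𝔟₀ to consist of the upper triangular A. The derived superalgebra is given by tr A = 0.

**Proposition 3.** *For 𝔤 = 𝔭𝔢(n) or [𝔭𝔢(n), 𝔭𝔢(n)], the conditions of Theorem 1 hold for every λ ∈ 𝔥\*.*

The proof uses a regular nilpotent functional χ on 𝔤₀. For a related simplicity result in positive characteristic, see [RSYZ, Proposition 2.8].

*Proof.* Put $e=\sum_{i<n}E_{i,i+1}$ and χ(A) = tr(eA). Then χ vanishes on 𝔟₀.

Suppose that C ∈ 𝔤₋₁ satisfies χ([B, C]) = tr(BCe) = 0 for every symmetric B. Then Ce is skew-symmetric, which means that $Ce=e^tC$. In entries, this gives $C_{i,j-1}=C_{i-1,j}$ for 2 ≤ i, j ≤ n. So C is constant along antidiagonals and hence symmetric. Since C is also skew-symmetric, C = 0. Consequently there are $x_1,\dots,x_r\in\mathfrak g_1$ with

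$$\chi([x_i,y_j])=\delta_{ij}.$$

Let v be the highest weight vector of $S=M(\underline\lambda)$. Filter S by $F_p=U_{\le p}(\mathfrak g_0)v$. By PBW, the associated graded module is Sym(𝔤₀/𝔟₀). For $x\in\mathfrak g_1$, $z_1,\dots,z_k\in\mathfrak g_{-1}$ and $s\in F_p$, commuting x and then each $[x,z_j]$ to the right gives

$$x(z_1\cdots z_k\otimes s)\equiv\sum_{j=1}^k(-1)^{j-1}z_1\cdots\widehat{z_j}\cdots z_k\otimes[x,z_j]s \pmod{\Lambda^{k-1}\otimes F_p}.$$

Apply this formula r times. The vector $u=x_r\cdots x_1(\omega\otimes v)$ lies in $F_r$. By Laplace expansion, its class in $F_r/F_{r-1}$ is

$$\det\bigl([x_i,y_j]+\mathfrak b_0\bigr)_{i,j}\in\operatorname{Sym}^r(\mathfrak g_0/\mathfrak b_0).$$

This polynomial takes the value 1 at χ. Hence u is a nonzero element of S, and it generates K(S). By Lemma 2, every nonzero submodule of K(S) contains ω ⊗ v, and therefore contains u. So K(S) is simple. ∎

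Lemma 2 also gives the socle formula of [CM2, Theorem 7], by essentially the argument used there. Let $L^{\mathrm{rev}}(\nu)$ be the simple module of highest weight ν for 𝔟₀ ⊕ 𝔤₋₁. For 𝔭𝔢(n), the character of ℂω is η(A) = (1 − n) tr A.

**Corollary 4.** *Let 𝔤 = 𝔭𝔢(n), and let Δ(γ) → Δ(λ) be a nonzero homomorphism. It is induced by an embedding M(γ) → M(λ). If $\operatorname{soc}(M(\lambda)/M(\gamma))\cong\bigoplus_\nu L_0(\nu)^{\oplus n_\nu}$, then*

$$\operatorname{soc}\bigl(\Delta(\lambda)/\Delta(\gamma)\bigr)\cong\bigoplus_\nu L^{\mathrm{rev}}(\nu+\eta)^{\oplus n_\nu}.$$

*Proof.* The first assertion follows from Proposition 3 and (V1). The cokernel is therefore K(V), where V = M(λ)/M(γ) has finite length. By Lemma 2, every simple submodule of K(V) meets K(soc V) nontrivially, and so lies in it. It remains to find the socle of each K(L₀(ν)).

Let v be a highest weight vector of L₀(ν). By Lemma 2, every nonzero submodule of K(L₀(ν)) contains ω ⊗ v, so this vector generates the unique simple submodule. It has weight ν + η and is killed by 𝔫₀ ⊕ 𝔤₋₁. That submodule is therefore $L^{\mathrm{rev}}(\nu+\eta)$. ∎

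In [CM2], L(ν) denotes the simple quotient of Δ(ν), and ν⁺ is defined by $L(\nu^+)=L^{\mathrm{rev}}(\nu)$. Tensoring with the one-dimensional 𝔭𝔢(n)-module η gives $L^{\mathrm{rev}}(\nu+\eta)=L(\nu^++\eta)$, which is the form of the formula stated there.

## References

[CC] C.-W. Chen and K. Coulembier, *The primitive spectrum and category 𝒪 for the periplectic Lie superalgebra*, Canad. J. Math. 72 (2020); arXiv:1805.08885.

[CCK] N. Cantarini, F. Caselli and V. Kac, *Degenerate Verma modules over the Lie superalgebra E(3,8): a complete classification of singular vectors and morphisms*, arXiv:2611.38751.

[CCM] C.-W. Chen, K. Coulembier and V. Mazorchuk, *Translated simple modules for Lie algebras and simple supermodules for Lie superalgebras*, Math. Z. 297 (2021); arXiv:1807.03834.

[CM1] C.-W. Chen and V. Mazorchuk, *Simple supermodules over Lie superalgebras*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.00654.

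[CM2] C.-W. Chen and V. Mazorchuk, *Some homological properties of category 𝒪 for Lie superalgebras*, J. Aust. Math. Soc. 114 (2023); arXiv:2010.06852. The numbering and the description of the proof above refer to the arXiv version.

[CP] C.-W. Chen and Y.-N. Peng, *Parabolic category $\mathcal O^{\mathfrak p}$ for periplectic Lie superalgebras 𝔭𝔢(n)*, arXiv:2002.10311.

[Go] M. Gorelik, *Strongly typical representations of the basic classical Lie superalgebras*, J. Amer. Math. Soc. 15 (2002), 167–184.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category 𝒪*, Graduate Studies in Mathematics 94, American Mathematical Society, 2008.

[Ka] V. Kac, *Representations of classical Lie superalgebras*, Lecture Notes in Mathematics 676, Springer, 1978, 597–626.

[RSYZ] Y. Ren, B. Shu, F. Yang and A. Zhang, *Modular representations of strange classical Lie superalgebras and the first super Kac–Weisfeiler conjecture*, arXiv:2307.00483.
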